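# Minimax estimation of the long run variance in the presence of many change points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the long run variance of a stationary error process can be estimated when the unknown mean has up to $K$ jumps of arbitrary size. For physically dependent errors with $p\ge4$ moments and decay exponent $q$, the minimax rate is $n^{-q/(2q+1)}+(K/n)^{s/(s+1)}$, where $s=\min\{q,p/2-1\}$. There is no logarithmic factor, and the exact price of an additional rough trend is also found. The rate is attained by combining truncated differences of local means over all dyadic block lengths. One can adapt to an unknown number of jumps or, up to a logarithm, to unknown dependence, but not to both.

## 1 Introduction

Inference about the mean of a time series requires an estimate of the long run variance of the errors. For a constant mean this is a classical subject [see Parzen (1957), Samarov (1977), Andrews (1991) and Politis and Romano (1995)]. For a changing mean the problem is circular: the variance is needed to find the changes, and undetected changes inflate its estimate. Contributions to this case include Hall and Van Keilegom (2003), Wu and Zhao (2007), Tecuapetla-Gómez and Munk (2017), Khismatullina and Vogt (2020), Chan (2022), Chen et al. (2022), McGonigle and Cho (2023) and Liu et al. (2026).

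We consider the model
$$Y_i=\mu_i+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
with a deterministic mean and centered stationary errors. The target is $\sigma_\star^2=\sum_{h\in\mathbb Z}\gamma_h$, where $\gamma_h=\operatorname{Cov}(\varepsilon_0,\varepsilon_h)$.

Our starting point is the device by which Dette, Schüler and Vetter (2018) make the multiscale change point estimator of Frick et al. (2014) valid for dependent data. Following Wu and Zhao (2007), they average the data over blocks to capture the dependence, and difference neighbouring averages to remove the signal. For a fixed step function and blocks of length $m\asymp n^{1/3}$ this estimates $\sigma_\star^2$ at the rate $n^{-1/3}$. However, an isolated jump of height $a$ adds a bias of order $a^2m^2/n$. Thus one large jump, or $n^{1/3}$ well separated jumps of height one, destroys consistency.

Chan (2022) develops a general theory of difference-based quadratic estimators. He obtains the classical rate for means with a trend and a diverging number of jumps, under restrictions on their number and size. Chen et al. (2022) and McGonigle and Cho (2023) apply robust M-estimators to the squared block differences. These results are upper bounds. For independent errors the unavoidable effect of the mean is known, both for smooth means [Wang et al. (2008)] and for sparse ones [Comminges et al. (2021)]. For dependent errors it has, as far as we know, remained open. In particular, it was not known how many change points can be tolerated without loss, or what the best accuracy is beyond that number.

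This paper answers both questions. Suppose that the errors form a physical system in the sense of Wu (2005), with $p\ge4$ moments and dependence decaying with exponent $q$. If $\mu$ has at most $K$ jumps, the minimax rate is
$$n^{-q/(2q+1)}+\Big(\frac Kn\Big)^{s/(s+1)},\qquad s=\min\Big\{q,\frac p2-1\Big\}.\tag{1.2}$$
No condition is placed on the heights or the spacing of the jumps. For $p=4$ and $q=1$, the rate $n^{-1/3}$ survives $n^{1/3}$ arbitrary jumps, and no more.

The first term in (1.2) is the classical rate. The exponent $1-2/p$, which occurs for $s=p/2-1$, is the one found by Comminges et al. (2021) for independent errors. The main new points are the lower bound $(K/n)^{q/(q+1)}$ and an estimator that attains (1.2) in every regime.

The upper bound uses block differences on all dyadic scales at once. We write $\sigma_\star^2$ as a sum of covariances between *separated* block differences, which can be truncated at little cost. For the lower bound we show that white noise plus a randomly switching mean has exactly the law of a physical system with small dependence measures. That switching means can imitate dependence is an old observation [see Diebold and Inoue (2001)]. The quantitative form needed here comes from the filter of Wonham (1965).

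Section 2 introduces the estimator, and Section 3 contains the minimax rate and the results on adaptation. Section 4 discusses the consequences for change point detection. All proofs are given in Section 5.

## 2 Multiscale variance estimation from block differences

For a block length $m\in\{1,2,4,\dots\}$ and $i\ge0$ define
$$A_{m,i}=\frac1{\sqrt m}\sum_{j=im+1}^{(i+1)m}Y_j,\qquad D_{m,i}=A_{m,i+1}-A_{m,i}.$$
The estimator of Dette et al. (2018) is the average of $D_{m,i}^2/2$ for one value of $m$. We write $D_{m,i}=U_{m,i}+d_{m,i}$, where $U_{m,i}$ is computed from the errors and $d_{m,i}$ from the mean.

Let $\Lambda$ be the even function that is linear between consecutive integers, vanishes outside $(-6,6)$ and satisfies
$$60\,(\Lambda(0),\dots,\Lambda(5))=(60,\ 60,\ -462,\ 771,\ -536,\ 137).$$
It equals one on $[-1,1]$, so it is a flat-top window in the sense of Politis and Romano (1995). Put
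$$F(m)=\sum_{h\in\mathbb Z}\Lambda(h/m)\gamma_h .$$
Since $\sum_{h\in\mathbb Z}\Lambda(h)=0$, we have
$$F(1)=-\sum_{h=1}^5\Lambda(h)\,\mathbb E(\varepsilon_h-\varepsilon_0)^2.\tag{2.1}$$

Next let $w(u)=\Lambda(u/2)-\Lambda(u)$ and
$$60\,(\beta_4,\dots,\beta_9)=(1044,\ 2232,\ 2812,\ 2067,\ 822,\ 137).$$
The values of $\Lambda$ are chosen so that
$$2\sum_{l\ge0}w(l)z^l=(1-z)^4\sum_{l=4}^9\beta_lz^{l-2}.\tag{2.2}$$
Indeed, on both sides the coefficients of $z^2,\dots,z^{11}$ are
$$\tfrac1{60}(1044,-1944,148,35,1542,235,-1072,-399,274,137),$$
and all other coefficients vanish.

The covariance of $A_{m,0}$ and $A_{m,l}$ is $\Gamma(l)=\sum_h(1-|h/m-l|)_+\gamma_h$. As $w$ is even and linear between integers, $F(2m)-F(m)=2\sum_{l\ge2}w(l)\Gamma(l)$. Moreover,
$$\operatorname{Cov}(U_{m,1}-U_{m,0},U_{m,l+1}-U_{m,l})=\Gamma(l-2)-4\Gamma(l-1)+6\Gamma(l)-4\Gamma(l+1)+\Gamma(l+2).$$
Hence (2.2) gives
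$$F(2m)-F(m)=\sum_{l=4}^9\beta_l\operatorname{Cov}\big(U_{m,1}-U_{m,0},\,U_{m,l+1}-U_{m,l}\big).\tag{2.3}$$
The two arguments of each covariance are separated by at least one full block.

We estimate (2.1) and (2.3) after truncation. Let $\psi_x(u)=\max\{-x,\min\{u,x\}\}$ and fix $\tau\ge1$. Define $\bar D_{m,i}=\psi_{\tau/\sqrt m}(D_{m,i})$ and
$$T_{m,i}=(\bar D_{m,i+1}-\bar D_{m,i})\sum_{l=4}^9\beta_l(\bar D_{m,i+l+1}-\bar D_{m,i+l}),\qquad 0\le i<N_m:=\lfloor n/m\rfloor-11 .$$
For a power of two $b\le n/12$ the estimator is
$$\hat\sigma^2_{b,\tau}=-\sum_{h=1}^5\frac{\Lambda(h)}{n-h}\sum_{i=1}^{n-h}\psi_\tau(Y_{i+h}-Y_i)^2+\sum_{m<b}\frac1{N_m}\sum_{i=0}^{N_m-1}T_{m,i}.\tag{2.4}$$
Here and below, sums over $m$ run through powers of two. The estimator can be computed in $O(n)$ operations.

The reason for this form is that truncation biases a variance, but does not bias the covariance of independent variables. The two factors of $T_{m,i}$ are nearly independent, so on the largest scale we may truncate at a fixed multiple of the standard deviation. In addition, a jump has its full effect on $T_{m,i}$ only if another jump meets the other factor. Such pairs turn out to be rare.

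## 3 Asymptotic properties

Let $\varepsilon_i=G(\dots,\eta_{i-1},\eta_i)$ with independent identically distributed $\eta_i$. For a function $X$ of the $\eta_i$, let $X^{\{k\}}$ be obtained by replacing $\eta_k$ with an independent copy. The physical dependence measure of Wu (2005) is $\delta_{j,p}=\|\varepsilon_j-\varepsilon_j^{\{0\}}\|_p$, and we put $\Delta_m=\sum_{j\ge m}\delta_{j,p}$. We work under the following assumptions.

**(A1)** For some $p\ge4$, $q>0$ and $B>0$ we have $\mathbb E\varepsilon_0=0$, $\|\varepsilon_0\|_p<\infty$ and
$$\sum_{j\ge0}(1+j)^q\delta_{j,p}\le B.$$

**(A2)** For some integer $0\le K\le n$, some $0<\alpha\le1$ and some $0\le R\le n^\alpha$ we have $\mu=\theta+f$, where
$$\#\{j:\theta_{j+1}\ne\theta_j\}\le K,\qquad \frac1n\sum_{i=1}^{n-h}(f_{i+h}-f_i)^2\le R^2\Big(\frac hn\Big)^{2\alpha}\quad(1\le h<n).$$

The corresponding classes are denoted by $\mathcal E=\mathcal E(p,q,B)$ and $\mathcal M=\mathcal M(K,\alpha,R)$. For $R=0$ the mean is a step function. The condition on $f$ is satisfied by $\alpha$-Hölder trends and, with $\alpha=1/2$, by trends of total variation at most $R$.

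Set $s=\min\{q,p/2-1\}$, $\kappa=R^2n^{-2\alpha}$ and
$$r_n=\max\Big\{n^{-q/(2q+1)},\ (K/n)^{s/(s+1)},\ \kappa^{q/(q+1+2\alpha)}\Big\}.\tag{3.1}$$
Throughout, the positive constants $c,C$ depend only on $(p,q,B)$, and $C_0$ depends only on $B$. Their values may change from line to line. We assume that $n$ is so large that $n^{1/(2q+1)}\le n/12$ and $\log^2n\ge12$.

We begin with the bias and the variance of (2.4).

**Proposition 3.1.** *Assume (A1) and (A2). Let $b\le n/12$ be a power of two, let $\tau^2\ge b$, and put $H=K\tau^2/n+\kappa b^{1+2\alpha}$. Then*
$$|\mathbb E\hat\sigma^2_{b,\tau}-\sigma_\star^2|\le C(b^{-q}+\tau^{-2s})+C_0H,\qquad \operatorname{Var}(\hat\sigma^2_{b,\tau})\le C_0(1+H)\frac bn .$$

Our main result shows that these bounds lead to the best possible rate.

**Theorem 3.2.** *With the infimum taken over all estimators based on $Y_1,\dots,Y_n$,*
$$c\,r_n\le\inf_{\hat\sigma^2}\ \sup_{\mu\in\mathcal M,\ \varepsilon\in\mathcal E}\big(\mathbb E(\hat\sigma^2-\sigma_\star^2)^2\big)^{1/2}\le C\,r_n .$$
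*The upper bound is attained by (2.4) with $\tau^2=b^{q/s}$, where $b$ is the largest power of two with $b^{-q}\ge r_n$. The lower bound also holds in probability: every estimator satisfies $\sup_{\mu,\varepsilon}\mathbb P(|\hat\sigma^2-\sigma_\star^2|\ge cr_n)\ge3/8$.*

**Corollary 3.3.** *For fixed $p,q,B,\alpha$, a uniformly consistent estimator of $\sigma_\star^2$ exists if and only if $K=o(n)$ and $R=o(n^\alpha)$.*

The tuning in Theorem 3.2 uses information on both the mean and the errors. The next result shows that information on one of them is enough.

**Theorem 3.4.**

*(a) There is an estimator, depending only on $(p,q,B)$, whose root mean squared error is at most $Cr_n$ on $\mathcal M(K,\alpha,R)\times\mathcal E(p,q,B)$ for all $K,\alpha,R$ simultaneously.*

*(b) Let $R=0$ and $K\ge1$. There is an estimator $\hat\sigma^2$, depending only on $(K,B)$, such that for all $p\ge4$ and $q>0$*
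$$\sup_{\mu\in\mathcal M,\ \varepsilon\in\mathcal E}\mathbb P\big(|\hat\sigma^2-\sigma_\star^2|>Cr_n'\big)\le\frac{C_0}{\log n},\qquad r_n'=\Big(\frac{\log^2n}n\Big)^{q/(2q+1)}+\Big(\frac Kn\Big)^{s/(s+1)} .$$

If neither is known, a polynomial loss cannot be avoided.

**Theorem 3.5.** *There is $\varsigma=\varsigma(p,q,B)>0$ with the following property. Let $1\le K\le n$, let $\hat\sigma^2$ be any estimator, and let $E$ be the event $|\hat\sigma^2-\sigma_\star^2|\ge c(K/n)^{s/(s+1)}$. Then*
$$\sup_{\mu\text{ constant},\ \varepsilon\in\mathcal E}\mathbb P(E)\ +\sup_{\mu\text{ with at most }K\text{ jumps},\ \varepsilon_i\text{ i.i.d. }\mathcal N(0,\varsigma^2)}\mathbb P(E)\ \ge\ \frac34 .$$

To see the loss, take $K=\lfloor n^\nu\rfloor$ with $\nu<1$ so large that the second term in (3.1) dominates the first by a power of $n$. An estimator that is rate optimal on $\mathcal E$ for constant means makes the first supremum tend to zero. It therefore has an error of order at least $(K/n)^{s/(s+1)}$ for Gaussian white noise with $K$ jumps. But white noise lies in $\mathcal E(p',q',B')$ for all $p',q'$ and suitable $B'$, and for large $p',q'$ the minimax rate of that class is smaller by a power of $n$.

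## 4 Consequences for change point detection

For step functions, Theorem 3.2 identifies the number of change points that can be tolerated without loss. It is of order $n^{q/(2q+1)}$ whenever $p\ge2q+2$. Table 1 lists some cases.

| $(p,q)$ | minimax rate | largest order of $K$ without loss |
|---|---|---|
| $(4,1/2)$ | $n^{-1/4}+(K/n)^{1/3}$ | $n^{1/4}$ |
| $(4,1)$ | $n^{-1/3}+(K/n)^{1/2}$ | $n^{1/3}$ |
| $(4,2)$ | $n^{-2/5}+(K/n)^{1/2}$ | $n^{1/5}$ |
| $(6,2)$ | $n^{-2/5}+(K/n)^{2/3}$ | $n^{2/5}$ |

*Table 1: Minimax rates for a mean with at most $K$ jumps of arbitrary size.*

For fixed $R>0$, the trend causes no loss if and only if $\alpha\ge(q+1)/(4q)$. As $q\to\infty$ this approaches the threshold $1/4$ known for independent errors [Wang et al. (2008)].

The estimator also calibrates multiscale procedures for very irregular signals. For an interval $I\subset\{1,\dots,n\}$ and a vector $y$ let
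$$Z_I(y,\sigma)=\frac{|\sum_{i\in I}y_i|}{\sigma\sqrt{|I|}}-\sqrt{2\log\frac{en}{|I|}} .$$
Let $\hat\sigma^2$ be the estimator of Theorem 3.4(a). Following Frick et al. (2014), let $\hat K(t)$ be the smallest number of jumps of a step vector $\vartheta$ such that $Z_I(Y-\vartheta,\hat\sigma)\le t$ for all intervals with $|I|\ge nc_n$ on which $\vartheta$ is constant.

Put $M_n(\sigma)=\max_{|I|\ge nc_n}Z_I(\varepsilon,\sigma)$. By Theorem 5.1 of Dette et al. (2018), $M_n(\sigma_\star)$ converges in distribution if $\sigma_\star>0$, $q>1/2$, $c_n\to0$ and $n^{(2q-1)/(6q+1)}c_n/\log^3n\to\infty$.

**Corollary 4.1.** *Fix $\varepsilon\in\mathcal E$ with $\sigma_\star>0$, and suppose that $M_n(\sigma_\star)$ converges in distribution to a random variable $M$. Let $\mu$ be any step vector with $K_n=o\big(n/(\log n)^{(s+1)/(2s)}\big)$ jumps. Then*
$$\limsup_{n\to\infty}\mathbb P(\hat K(t)>K_n)\le\mathbb P(M\ge t).$$

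Our results concern rates. The weights in (2.4) were chosen for the identity (2.3) and not for small constants, and we have not studied their numerical performance. We do not treat $2<p<4$. The lower bounds refer to the classes (A1) and (A2), and are not claimed in full for subclasses such as Gaussian errors or Hölder trends.

## 5 Proofs

### 5.1 Proof of Theorems 3.2 and 3.5

The upper bound is a consequence of Proposition 3.1, which is proved in Section 5.4. Let $b_*$ be the largest power of two with $b_*^{-q}\ge r_n$, so that $b_*^{-q}<2^qr_n$. For $b\le b_*$ take $\tau^2=b^{q/s}\ge b$ and write $\hat\sigma_b^2=\hat\sigma^2_{b,\tau}$. By (3.1) we have $H\le2b^{-q}$ and $b/n\le b^{-2q}$. Hence there is $C_1=C_1(p,q,B)$ with
$$|\mathbb E\hat\sigma_b^2-\sigma_\star^2|\le C_1b^{-q},\qquad\operatorname{Var}(\hat\sigma_b^2)\le Cb/n\le Cb^{-2q}\qquad(b\le b_*).\tag{5.1}$$
The choice $b=b_*$ proves the upper bound.

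The main step towards the lower bound is the following representation. Let $b\ge1$ be real and $0<\omega\le1/2$. Let $Z$ be a stationary Markov chain on $\{0,1\}$ in continuous time, which jumps from $0$ to $1$ at rate $\omega/b$ and back at rate $(1-\omega)/b$. With $a^2=1/((p-1)b)$ and an independent Brownian motion $W$, put
$$\theta_i=a\int_{i-1}^iZ_t\,dt,\qquad\xi_i=W_i-W_{i-1}.\tag{5.2}$$

**Theorem 5.1.** *The sequence $(\theta_i+\xi_i)_{i\ge1}$ has the law of $(a\omega+\varepsilon_i)_{i\ge1}$, where $\varepsilon$ is a centered physical system with*
$$\sum_{j\ge0}(1+j)^q\delta_{j,p}\le C_{p,q}(1+\omega b^q),\qquad\sigma_\star^2=1+\frac{2\omega(1-\omega)}{p-1}.$$

*Proof of Theorem 5.1.* Fix an integer $T\ge0$ and observe $d\mathcal Y_t=aZ_t\,dt+dW_t$ from time $-T$ on. Let $\pi_t$ be the conditional probability of $Z_t=1$ given these observations up to time $t$. By the filtering theorem of Wonham (1965) [see Liptser and Shiryaev (2001), Theorem 9.1], there is a Brownian motion $\bar W$ such that
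$$d\mathcal Y_t=a\pi_t\,dt+d\bar W_t,\qquad d\pi_t=\frac{\omega-\pi_t}b\,dt+a\pi_t(1-\pi_t)\,d\bar W_t,\qquad\pi_{-T}=\omega .\tag{5.3}$$
The coefficients are Lipschitz on $[0,1]$, so the solution is strong and unique in law. We may therefore drive the equations for all $T$ by one two-sided Brownian motion $\bar W$. Denote the solutions by $\pi^{(T)}$. For every $T$, the sequence
$$\Big(\bar W_i-\bar W_{i-1}+a\int_{i-1}^i\pi_t^{(T)}dt\Big)_{i\ge1}$$
has the law of $(\theta_i+\xi_i)_{i\ge1}$.

Consider two solutions $\pi,\pi'$ with values in $[0,1]$ that are driven by the same increments after time $u$. The map $y\mapsto y(1-y)$ is $1$-Lipschitz on $[0,1]$. Itô's formula thus gives
$$\frac d{dt}\mathbb E|\pi_t-\pi_t'|^p\le\Big(-\frac pb+\frac{p(p-1)a^2}2\Big)\mathbb E|\pi_t-\pi_t'|^p=-\frac p{2b}\,\mathbb E|\pi_t-\pi_t'|^p ,$$
and therefore
$$\|\pi_t-\pi_t'\|_p\le e^{-(t-u)/(2b)}\|\pi_u-\pi_u'\|_p\qquad(t\ge u).\tag{5.4}$$
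In the same way $y(t)=\mathbb E(\pi_t^{(T)})^p$ satisfies
$$y'\le\frac pb\,y^{1-1/p}\Big(\omega-\frac{y^{1/p}}2\Big).$$
As $y(-T)=\omega^p$, it follows that $\|\pi_t^{(T)}\|_p\le2\omega$.

By (5.4), $\pi_t^{(T)}$ converges in $L^p$ as $T\to\infty$, locally uniformly in $t$. The limit $\pi$ solves the second equation in (5.3) on $\mathbb R$, with $\mathbb E\pi_t=\omega$ and $\|\pi_t\|_p\le2\omega$. Define
$$\varepsilon_i=\bar W_i-\bar W_{i-1}+a\int_{i-1}^i(\pi_t-\omega)\,dt,\qquad\eta_i=(\bar W_{i-1+u}-\bar W_{i-1})_{0\le u\le1}.$$
Starting the equation at time $i-T$ and letting $T\to\infty$ shows that $\varepsilon_i=G(\dots,\eta_{i-1},\eta_i)$ with $G$ not depending on $i$. The identity in law passes to the limit. Since $\operatorname{Cov}(Z_0,Z_t)=\omega(1-\omega)e^{-|t|/b}$, the long run variance is $1+2a^2b\,\omega(1-\omega)$, as claimed.

Now replace $\eta_0$ by an independent copy and let $\pi'$ be the resulting process. Then $\pi_{-1}=\pi'_{-1}$. On $[-1,0]$ we bound the drift and the two stochastic integrals separately. The Burkholder–Davis–Gundy inequality yields
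$$\|\pi_t-\pi_t'\|_p\le4\omega/b+C_pa\omega\le C_p'a\omega\qquad(-1\le t\le0).$$
Together with (5.4) this gives $\delta_{0,p}\le C_p$ and
$$\delta_{j,p}\le C_p\frac\omega b\,e^{-(j-1)/(2b)}\qquad(j\ge1).$$
Summing against $(1+j)^q$ completes the proof. $\square$

*Proof of the lower bounds.* We compare two experiments. In the first, the mean is constant and the errors are $\varepsilon^0$. In the second, the errors are $\varepsilon^1$ and the mean $\mu$ is random and independent of them. Suppose that the long run variances differ by $\rho$, and let $P_0,P_1$ be the laws of the data. Any value of an estimator is at distance at least $\rho/2$ from one of the two variances. Thus, if
$$d_{TV}(P_0,P_1)+\mathbb P(\mu\notin\mathcal M)\le1/4,\tag{5.5}$$
then
$$P_0\big(|\hat\sigma^2-\sigma_\star^2|\ge\rho/2\big)+\sup_{\mu\in\mathcal M}\mathbb P_{\mu,\varepsilon^1}\big(|\hat\sigma^2-\sigma_\star^2|\ge\rho/2\big)\ge3/4 .\tag{5.6}$$

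All error processes below satisfy (A1) with a constant $B_0=B_0(p,q)$ in place of $B$. To obtain elements of $\mathcal E$ we multiply means and errors by $\varsigma=B/B_0$, which multiplies $\rho$ by $\varsigma^2$. The $\xi_i$ are independent standard normal variables. Steps 1 and 2 are needed only for $K\ge1$, and Step 4 only for $\kappa>0$.

*Step 1: jumps and dependence.* In (5.2) take $b=(n/K)^{1/(q+1)}$ and $\omega=b^{-q}/16$. Let $\mu=\theta$ and $\varepsilon^1=\xi$. For the first experiment use the constant mean and the errors from Theorem 5.1. Then $P_0=P_1$.

The expected number of switches of $Z$ in $[0,n]$ is at most $2n\omega/b$, and each switch causes at most two jumps of $\theta$. The expected number of jumps is therefore at most $4n\omega/b=K/4$. Markov's inequality gives (5.5), and $\rho\ge c(K/n)^{q/(q+1)}$.

*Step 2: jumps and heavy tails.* Let $\omega=K/(8n)$. Let the $\theta_i$ be independent, equal to $\pm\omega^{-1/p}$ with probability $\omega/2$ each, and zero otherwise. Take $\mu=\theta$ and $\varepsilon^1=\xi$, and in the first experiment take mean zero and $\varepsilon^0=\xi+\theta$. The $\varepsilon^0_i$ are independent with $\|\varepsilon^0_i\|_p\le\|\xi_0\|_p+1$. Again $P_0=P_1$, and the expected number of jumps is at most $2n\omega=K/4$. So (5.5) holds with $\rho=\omega^{1-2/p}$.

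Since $s/(s+1)=\min\{q/(q+1),1-2/p\}$, Steps 1 and 2 together with (5.6) prove Theorem 3.5.

*Step 3: the classical term.* For an integer $b\ge1$ let $g=b^{-2}\,\mathbf 1_{[0,b)}*\mathbf 1_{[0,b)}$, a sequence on $\mathbb Z$. It satisfies
$$\sum_jg_j=1,\qquad\sum_jg_j^2\le1/b,\qquad\sum_j(g_j-g_{j-1})^2=2/b^3 .$$
Let $\rho=c_*b^{-q}$ with $c_*=\min\{1/4,1/(32\varsigma^2)\}$. Put $f_i=\sqrt\rho\sum_jg_j\zeta_{i-j}$, where $\zeta$ is an independent copy of $\xi$. The autocovariances $v_h$ of $f$ vanish for $|h|\ge2b$, and satisfy $0\le v_h\le\rho/b$ and $\sum_{h\in\mathbb Z}v_h=\rho$. Define
$$\varepsilon_i^\pm=\xi_i\pm\frac14\Big(v_0\xi_i+2\sum_{h\ge1}v_h\xi_{i-h}\Big).$$
Both processes satisfy (A1) with a constant $B_0(p,q)$, because $\rho b^q\le1$. The squared moduli of their transfer functions differ by $\sum_{h\in\mathbb Z}v_he^{\mathrm ih\lambda}$. Consequently $\varepsilon^+$ has the law of $\varepsilon^-+f$, and the long run variances differ by $\rho$.

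Take $b=\lceil n^{1/(2q+1)}\rceil$, errors $\varepsilon^0=\varepsilon^+$ and $\varepsilon^1=\varepsilon^-$, and mean zero in both experiments. The covariance matrix of $(\varepsilon^-_i)_{i\le n}$ has all eigenvalues at least $(1-\rho/4)^2\ge1/2$. The difference of the two covariance matrices is positive semidefinite, with squared Frobenius norm at most $n\rho^2/b\le c_*^2$. Using $u-\log(1+u)\le u^2/2$ for $u\ge0$, the Kullback–Leibler divergence of $P_0$ from $P_1$ is at most $c_*^2$. Pinsker's inequality gives (5.5), and $\rho\ge cn^{-q/(2q+1)}$.

*Step 4: the trend.* Use the processes of Step 3 with $b=\lceil\kappa^{-1/(q+1+2\alpha)}\rceil$, but now let $\mu=f$ in the second experiment. Then $P_0=P_1$. By Markov's inequality, with probability at least $3/4$,
$$\frac1n\sum_{i\le n}f_i^2\le\frac{8\rho}b\qquad\text{and}\qquad\frac1n\sum_{i<n}(f_{i+1}-f_i)^2\le\frac{16\rho}{b^3}.$$
On this event the triangle inequality gives, for all $h$,
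$$\frac1n\sum_{i\le n-h}(f_{i+h}-f_i)^2\le\frac{32\rho}b\min\Big\{1,\frac hb\Big\}^2\le32c_*\,b^{-q-1-2\alpha}h^{2\alpha}\le\frac{\kappa h^{2\alpha}}{\varsigma^2}.$$
Thus $\varsigma f\in\mathcal M$ on this event, and (5.5) holds with $\rho\ge c\kappa^{q/(q+1+2\alpha)}$.

The four steps cover all terms in (3.1). By (5.6) the lower bound holds in probability, and hence for the root mean squared error. This proves Theorem 3.2, and Corollary 3.3 follows. $\square$

### 5.2 Proof of Theorem 3.4

Both selection rules are versions of the method of Lepski (1990). A rule of the type used in (a) was applied to unknown contamination levels by Jain et al. (2022). We project all estimators onto $[0,B^2]$. This interval contains $\sigma_\star^2$ by (5.7) below, so the errors do not increase.

(a) Let $\lambda=\max\{B^2,2C_1\}$ with $C_1$ from (5.1), and consider powers of two up to $n^{1/(2q+1)}$. Let $\hat b$ be the largest such $b$ for which
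$$|\hat\sigma^2_{b'}-\hat\sigma^2_{b''}|\le2\lambda(b')^{-q}\qquad\text{for all }b'\le b''\le b .$$
The estimator is $\hat\sigma^2_{\hat b}$.

Call $b$ good if $|\hat\sigma_b^2-\sigma_\star^2|\le\lambda b^{-q}$. The value $b=1$ is always good. Let $\bar b\le b_*$ be maximal such that all $b\le\bar b$ are good. Then $\hat b\ge\bar b$, and hence $|\hat\sigma^2_{\hat b}-\sigma_\star^2|\le3\lambda\bar b^{-q}$.

If $\bar b=b<b_*$, then $2b$ is not good. By (5.1) and Chebyshev's inequality this has probability at most $Cb^{1+2q}/n$. Therefore
$$\mathbb E(\hat\sigma^2_{\hat b}-\sigma_\star^2)^2\le Cb_*^{-2q}+C\sum_{b<b_*}\frac bn\le Cr_n^2 .$$

(b) For $u\in\{1,\frac12,\frac14,\dots\}$ put $\tau_u^2=un/K$. Let $b_u$ be the largest power of two not exceeding $\min\{\tau_u^2,nu^2/\log^2n\}$. We keep those $u$ for which this minimum is at least one, of which there are at most $1+\log_2n$. Write $S_u$ for the estimator (2.4) with parameters $(b_u,\tau_u)$.

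In Proposition 3.1 we now have $H=u$, so the variance is at most $C_0u^2/\log^2n$. Hence, outside an event of probability $C_0/\log n$, each unprojected estimator is within $u$ of its expectation. Furthermore,
$$C(b_u^{-q}+\tau_u^{-2s})\le C\Big(\frac K{nu}\Big)^s+C\Big(\frac{\log^2n}{nu^2}\Big)^q .$$
There is $C_2=C_2(p,q,B)\ge1$ such that the right-hand side is at most $u$ whenever $u\ge C_2r_n'$. All $u\in\{1,\frac12,\dots\}$ in this range are kept. Outside the exceptional event they satisfy $|S_u-\sigma_\star^2|\le\lambda_0u$, where $\lambda_0$ depends only on $B$.

Let $\hat u$ be the smallest kept $u$ with $|S_{u'}-S_{u''}|\le2\lambda_0u'$ for all $u'\ge u''\ge u$. If $C_2r_n'\le1$, comparison with the smallest $u\ge C_2r_n'$ gives $|S_{\hat u}-\sigma_\star^2|\le6\lambda_0C_2r_n'$. Otherwise the bound $B^2$ suffices. $\square$

### 5.3 Proof of Corollary 4.1

If $\hat K(t)>K_n$, the true mean violates the constraint, so $M_n(\hat\sigma)>t$. Moreover,
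$$|M_n(\hat\sigma)-M_n(\sigma_\star)|\le\Big|\frac{\sigma_\star}{\hat\sigma}-1\Big|\Big(M_n(\sigma_\star)+\sqrt{2\log(en)}\Big).$$
By Theorem 3.4(a) and the condition on $K_n$, the first factor is $o_{\mathbb P}((\log n)^{-1/2})$. Thus $M_n(\hat\sigma)$ converges in distribution to $M$, and the portmanteau theorem gives the claim. $\square$

### 5.4 Proof of Proposition 3.1

We first collect standard bounds for physical systems [see Wu (2005) and Liu and Lin (2009)]. Write $\delta_j=\delta_{j,p}$, with $\delta_j=0$ for $j<0$, and let
$$Q_kX=\mathbb E[X\mid\eta_j,\,j\ge k]-\mathbb E[X\mid\eta_j,\,j>k]=\mathbb E[X-X^{\{k\}}\mid\eta_j,\,j\ge k].$$
For decreasing $k$ these are martingale differences, and $\|Q_k\varepsilon_i\|_p\le\delta_{i-k}$. Orthogonality gives $|\gamma_h|\le\sum_j\delta_j\delta_{j+|h|}$. Since $\Lambda=1$ on $[-1,1]$, we obtain
$$\sigma_\star^2\le B^2,\qquad|F(b)-\sigma_\star^2|\le C\Delta_b\le Cb^{-q}.\tag{5.7}$$

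Let $U=\sum_ia_i\varepsilon_i$ with $\sum_ia_i^2\le2$. The inequalities of Burkholder and Young yield
$$\|U\|_p^2\le C_p\sum_k\Big(\sum_i|a_i|\delta_{i-k}\Big)^2\le C,\qquad\text{and likewise}\quad\|U\|_4\le C_0 .\tag{5.8}$$
Suppose in addition that $a_i=0$ for $i\le t+m$. Let $\tilde U$ be obtained from $U$ by replacing all $\eta_k$, $k\le t$, with independent copies. The same argument gives
$$\|U-\tilde U\|_p\le2\Big\|\sum_{k\le t}Q_kU\Big\|_p\le C\Delta_m .\tag{5.9}$$

The first lemma shows that the truncation error of a covariance carries the factor $\Delta_m$.

**Lemma 5.2.** *Let $U$ and $U'$ be linear forms as in (5.8). Suppose that $U$ involves only indices $i\le t$, and $U'$ only indices $i>t+m$. Then for $x\ge1$ and $d,d'\in\mathbb R$,*
$$\big|\operatorname{Cov}\big(\psi_x(U+d),\psi_x(U'+d')\big)-\operatorname{Cov}(U,U')\big|\le C\Delta_mx^{2-p}+C_0\mathbf 1\{|d|\vee|d'|>x/2\}.$$

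*Proof.* Put $\phi_d(u)=\psi_x(u+d)-\psi_x(d)$, which is $1$-Lipschitz and vanishes at zero. The variable $\tilde U'$ has the law of $U'$ and is independent of $U$. Hence the two covariances are the expectations of
$$\phi_d(U)\big(\phi_{d'}(U')-\phi_{d'}(\tilde U')\big)\qquad\text{and}\qquad U(U'-\tilde U').$$
Both variables are bounded in modulus by $|U||U'-\tilde U'|$, whose expectation is at most $C_0$. This settles the case $|d|\vee|d'|>x/2$.

Otherwise the two variables coincide unless $V=\max\{|U|,|U'|,|\tilde U'|\}>x/2$. Their expectations then differ by at most
$$2\,\mathbb E\big[|U|\,|U'-\tilde U'|\,(2V/x)^{p-2}\big].$$
By Hölder's inequality, (5.8) and (5.9), this is at most $C\Delta_mx^{2-p}$. $\square$

The second lemma prevents the effect of the jumps from accumulating over the scales. It is a one-dimensional form of the linear bound on well-separated pairs of Callahan and Kosaraju (1995). Let $\mathcal J=\{j:\theta_{j+1}\ne\theta_j\}$ and
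$$\mathcal L_m=\{i:\mathcal J\cap(im,(i+3)m)\ne\emptyset\},\qquad\mathcal R_m=\{i:\mathcal J\cap((i+4)m,(i+12)m)\ne\emptyset\}.$$
Clearly $|\mathcal L_m|\le3K$ and $|\mathcal R_m|\le8K$.

**Lemma 5.3.** *We have $\sum_m|\mathcal L_m\cap\mathcal R_m|\le288K$.*

*Proof.* Call an interval between consecutive points of $\mathcal J$ a gap, and let $|I|$ denote its length. If $i\in\mathcal L_m\cap\mathcal R_m$, the window $(im,(i+12)m)$ contains two points of $\mathcal J$ at distance at least $m$. The gaps contained in this window therefore have total length at least $m$. Each of them has length at most $12m$ and lies in at most $12$ windows. Hence
$$|\mathcal L_m\cap\mathcal R_m|\le12\sum_{I:\,|I|\le12m}\frac{|I|}m .$$
For a fixed gap, the sum of $|I|/m$ over powers of two $m\ge|I|/12$ is at most $24$. There are at most $K$ gaps. $\square$

We now prove the proposition. For $m<b$ put $x=\tau/\sqrt m\ge1$ and $\bar d_{m,i}=|d_{m,i}|\wedge x$, and note that $N_m\ge n/(2m)$. Split $d_{m,i}=d^\theta_{m,i}+d^f_{m,i}$ according to (A2). The first part vanishes unless $\mathcal J$ meets $(im,(i+2)m)$, which happens for at most $2K$ indices $i$. For the second part, the Cauchy–Schwarz inequality gives
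$$\sum_i(d^f_{m,i})^2\le\sum_{j\le n-m}(f_{j+m}-f_j)^2\le n\kappa m^{2\alpha}.\tag{5.10}$$
Consequently
$$\frac1{N_m}\sum_i\bar d_{m,i}^2\le C_0\Big(\frac{Kmx^2}n+\kappa m^{1+2\alpha}\Big)\le C_0H .\tag{5.11}$$

*Bias of the multiscale part.* Let $e_i=\mathbb E\bar D_{m,i}$. By stationarity $|e_i-\mathbb E\psi_x(U_{m,0})|\le2\bar d_{m,i}$, so that
$$|e_{i+1}-e_i|\le2(\bar d_{m,i}+\bar d_{m,i+1}).$$
Put $u_i=\bar d_{m,i}\vee\bar d_{m,i+1}$ and $v_i=\max_{4\le l\le10}\bar d_{m,i+l}$. We write $\mathbb ET_{m,i}$ as a covariance plus a product of means. To the covariance we apply (2.3) and Lemma 5.2 with $t=(i+3)m$. Bounding the indicator in the lemma by $4(u_i^2+v_i^2)/x^2$, we obtain
$$\big|\mathbb ET_{m,i}-F(2m)+F(m)\big|\le C\Delta_mx^{2-p}+C_0\frac{u_i^2+v_i^2}{x^2}+C_0u_iv_i .\tag{5.12}$$
It remains to average the three terms over $i$ and to sum over $m<b$.

Since $p/2-1\ge1$ and $b\le\tau^2$, the first term contributes at most
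$$C\sum_{j\ge1}\delta_j\sum_{m\le j\wedge b}\Big(\frac m{\tau^2}\Big)^{p/2-1}\le C\sum_{j\ge1}\delta_j\min\Big\{\frac j{\tau^2},1\Big\}^{p/2-1}\le C\tau^{-2s}\sum_{j\ge1}j^s\delta_j\le C\tau^{-2s}.$$
By the first inequality in (5.11), the second term contributes at most
$$C_0\sum_{m<b}\Big(\frac{Km}n+\kappa m^{1+2\alpha}\Big)\le C_0H .$$

For the third term we use
$$u_i\le x\mathbf 1\{i\in\mathcal L_m\}+u_i^f,\qquad v_i\le x\mathbf 1\{i\in\mathcal R_m\}+v_i^f,$$
where $u_i^f$ and $v_i^f$ are the corresponding maxima of the $|d^f_{m,\cdot}|$. By (5.10) and the Cauchy–Schwarz inequality,
$$\frac1{N_m}\sum_iu_iv_i\le\frac{2\tau^2}n|\mathcal L_m\cap\mathcal R_m|+C_0\Big(\frac{K\tau^2}n\Big)^{1/2}\big(\kappa m^{1+2\alpha}\big)^{1/2}+C_0\kappa m^{1+2\alpha}.$$
Lemma 5.3 controls the sum of the first summands, and the other two grow geometrically in $m$. The total is at most $C_0H$.

Thus the expectation of the second part of (2.4) differs from $F(b)-F(1)$ by at most $C\tau^{-2s}+C_0H$.

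*Bias of the first part.* Fix $h\le5$ and write $Y_{i+h}-Y_i=U+d$ with $U=\varepsilon_{i+h}-\varepsilon_i$. If $|d|\le\tau/2$, then $\mathbb E(U+d)^2=\mathbb EU^2+d^2$ and
$$0\le\mathbb E(U+d)^2-\mathbb E\psi_\tau(U+d)^2\le4\,\mathbb E\big[U^2\mathbf 1\{|U|>\tau/2\}\big]\le C\tau^{2-p}.$$
If $|d|>\tau/2$, then $|\mathbb E\psi_\tau(U+d)^2-\mathbb EU^2|\le\tau^2+C_0\le C_0(|d|\wedge\tau)^2$. In both cases
$$\big|\mathbb E\psi_\tau(U+d)^2-\mathbb EU^2\big|\le C\tau^{-2s}+C_0(|d|\wedge\tau)^2 .$$
By (A2),
$$\frac1{n-h}\sum_i\big(|\mu_{i+h}-\mu_i|\wedge\tau\big)^2\le C_0\Big(\frac{K\tau^2}n+\kappa\Big)\le C_0H .\tag{5.13}$$
In view of (2.1), the expectation of the first part of (2.4) differs from $F(1)$ by at most $C\tau^{-2s}+C_0H$. Together with (5.7) this proves the bound on the bias.

*Variance.* For each $m$, the sum $\sum_iT_{m,i}$ is a fixed linear combination of finitely many sums
$$S=\sum_{i<N_m}\bar D_{m,i+l}\,\bar D_{m,i+l'} .$$
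The map $\psi_x$ is $1$-Lipschitz, and $\|\bar D_{m,i}\|_4\le C_0+\bar d_{m,i}$ by (5.8). Hence $\|S-S^{\{k\}}\|_2\le\sum_iy_it_{ik}$, where
$$y_i=C_0+\bar d_{m,i+l}+\bar d_{m,i+l'},\qquad t_{ik}=\|U_{m,i+l}-U_{m,i+l}^{\{k\}}\|_4+\|U_{m,i+l'}-U_{m,i+l'}^{\{k\}}\|_4 .$$
Since
$$\|U_{m,i}-U^{\{k\}}_{m,i}\|_4\le\frac1{\sqrt m}\sum_{j=im+1}^{(i+2)m}\delta_{j-k},$$
we have $\sum_it_{ik}\le4B/\sqrt m$ and $\sum_kt_{ik}\le4B\sqrt m$. The Cauchy–Schwarz inequality now gives
$$\operatorname{Var}(S)=\sum_k\|Q_kS\|_2^2\le\sum_k\Big(\sum_it_{ik}\Big)\Big(\sum_iy_i^2t_{ik}\Big)\le16B^2\sum_iy_i^2 .$$
By (5.11), $\operatorname{Var}(S/N_m)\le C_0(1+H)m/n$.

The same computation applies to the first part of (2.4), with the forms $\varepsilon_{i+h}-\varepsilon_i$ and with (5.13) in place of (5.11). It bounds the variance of that part by $C_0(1+H)/n$. The standard deviations grow geometrically in $m$, and adding them yields
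$$\operatorname{Var}(\hat\sigma^2_{b,\tau})\le C_0(1+H)\,b/n .\qquad\square$$
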